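# Non-Reconstructible Binary Matroids: Two Infinite Families

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We construct infinitely many pairs of non-isomorphic 3-connected binary matroids with the same single-element deletions and, in every rank $r\ge 9$, such a pair with the same hyperplanes.

## 1. Introduction

Each of the two classical reconstruction conjectures for graphs has a counterpart for matroids. Edge-deleted subgraphs become single-element deletions, and vertex-deleted subgraphs become hyperplanes. Brylawski [2, 3] studied these problems in the 1970s and showed that matroids in general cannot be reconstructed. This leaves the same questions for binary matroids, which are much closer to graphs.

DEFINITION 1: The *deletion deck* of a matroid $M$ is the multiset of isomorphism types of the matroids $M\backslash e$, one for each element $e$. The *contraction deck* is formed likewise from the matroids $M/e$, and the *hyperplane deck* from the restrictions of $M$ to its hyperplanes.

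Later results have been positive. The hyperplane deck determines the Tutte polynomial [4] and even the $\mathcal G$-invariant [1]. Miller [7] adapted the counting methods of graph reconstruction to matroids. Maynard and Siemons [6], working with linear codes, proved reconstructibility for binary self-dual codes and for codes whose dimension is small compared with their length. Degenerate pairs aside, such as a circuit and the free matroid of the same size, we know of no earlier binary counterexample for either deletions or hyperplanes. Here we answer both questions in the negative, even for 3-connected binary matroids.

The guiding idea comes from Stockmeyer's non-reconstructible tournaments [9]. His two edge-weighted digraphs differ by a single sign, which explicit mappings can move to any chosen point, but which no mapping can remove. We build a parity with the same behavior into a set of binary vectors. The accompanying device of local changes that cancel in pairs is also familiar from Cai, Fürer and Immerman [5].

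All vector spaces are over $GF(2)$, and a spanning set $S$ of nonzero vectors in a space $V$ is regarded as a simple binary matroid. We use the following standard facts [8].

- Two such matroids are isomorphic exactly when a linear bijection carries one onto the other.
- The contraction $S/e$ is represented by the images of $S-\{e\}$ in $V/\langle e\rangle$, with multiplicity.
- Duality preserves the properties of being binary and of being 3-connected, and it interchanges deletion and contraction.

Recall also that a *$k$-separation* is a partition $(X,X')$ with $|X|,|X'|\ge k$ and $\dim(\langle X\rangle\cap\langle X'\rangle)<k$, and that *3-connected* means having no 1- or 2-separation. Any two elements of $S$ are independent, so neither side of a 1- or 2-separation of $S$ can span $V$.

## 2. The Point Sets

We treat deletions first, by constructing the duals of the matroids we want. Fix $n\ge5$ and read the subscript $k$ modulo $n$.

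DEFINITION 2: Let $P$ be the space generated by $a_1,\dots,a_n,z_1,\dots,z_n$, subject only to $\sum z_k=0$, and let $A=\langle a_1,\dots,a_n\rangle$. Let $Y$ be a space whose dual is generated by linear forms $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n$, subject only to $\sum\eta_k=0$. Both $P$ and $Y$ have dimension $2n-1$. Put $U=P\oplus Y$, and for $i\in GF(2)$ put

$$d_k=a_{k+1}+a_{k+2},\qquad z_{k,i}=z_k+i\,d_k,$$

$$\omega_k=\xi_{k-1}+\xi_{k-2},\qquad \eta_{k,i}=\eta_k+i\,\omega_k .$$

Shifting the index of summation shows that every linear map $T:P\to Y$ satisfies

$$\sum_k\xi_k(Td_k)=\sum_k\omega_k(Ta_k).\tag{1}$$

For $p\in P$ and $y\in Y$, we say that the vector $p+y$ lies *over* $p$.

DEFINITION 3: A *labeling* $x$ assigns three bits $(t,u,v)$ to each of the $2n$ pairs $(k,i)$. Its *parity* is the sum of all $6n$ bits. The *block* $(k,i)$ consists of the three *cells*

$$\begin{aligned}
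C^1_{k,i}&=\{\,z_{k,i}+y:\ \xi_k(y)=t,\ \ \eta_{k,i}(y)=u\,\},\\
C^2_{k,i}&=\{\,z_{k,i}+a_k+y:\ \xi_k(y)=t+i,\ \ \eta_{k,i}(y)=v\,\},\\
C^3_{k,i}&=\{\,a_k+y:\ \xi_k(y)=i,\ \ \eta_{k,i}(y)=u+v+1\,\},
\end{aligned}$$

where $y$ ranges over $Y$ and $(t,u,v)$ is the label of $(k,i)$. The union of the $6n$ cells is denoted by $N(x)$.

Each cell of block $(k,i)$ is a coset of $Y_{k,i}=\ker\xi_k\cap\ker\eta_{k,i}$, and so has $q=2^{2n-3}$ elements. Two cells lie over each $a_k$, and one lies over each of the four points of the set $Q_k=z_k+\langle a_k,d_k\rangle$.

LEMMA 1: Let $x$ be any labeling.

(a). The set $N(x)$ consists of $3n\cdot4^{n-1}$ nonzero vectors and spans $U$.

(b). The matroid $N(x)$ is 3-connected.

(c). For $w\in U$ let $\mu(w)=|N(x)\cap(N(x)+w)|$. The span of the vectors with $\mu(w)>8q$ is exactly $Y$.

PROOF: (a). The $a_k$ and the points of the $Q_k$ are $5n$ distinct nonzero vectors, and the two cells over $a_k$ have different values of $\xi_k$. So the cells are disjoint and contain $6nq$ vectors in all. Their span contains $Y_{1,0}+Y_{2,0}=Y$ and projects onto $P$.

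(b). Suppose that $(X,X')$ is a 1- or 2-separation. If a side contains at least half of some cell, its span meets $Y$ in dimension at least $2n-4$. Both sides cannot do this, since $2(2n-4)-(2n-1)\ge3$. Hence one side contains more than half of every cell. That side spans every cell, and therefore spans $U$, which is impossible.

(c). Let $m(s)$ be the number of cells over $s\in P$. If $w$ lies over $p\ne0$, then

$$\mu(w)\le 2q\sum\min\{m(s),m(s+p)\},$$

where the sum is over unordered pairs $\{s,s+p\}$. We claim that the sum is at most 4.

Suppose that $p\notin A$. Since $n\ge5$, the vectors $0$, $z_k$ and $z_k+z_l$ (for $k<l$) are distinct modulo $A$. So the pairs that contribute all join one particular $Q_k$ to $\{a_1,\dots,a_n\}$, or else they all join one particular $Q_k$ to one particular $Q_l$. There are at most four of them, and each contributes 1.

Suppose that $p\in A$. Then $p$ belongs to $\langle a_k,d_k\rangle$ for at most one $k$, and this contributes 2. Also $p=a_k+a_l$ for at most one pair $\{k,l\}$, and this too contributes 2. The claim follows, so $\mu(w)\le8q$ for all $w\notin Y$.

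On the other hand, $Y$ is spanned by vectors of two kinds: those at which just one $\xi_l$ and no $\eta_l$ is nonzero, and those at which just two $\eta_l$ and no $\xi_l$ are nonzero. At such a vector $w$, the forms $\xi_k,\eta_k,\omega_k$ all vanish for at least $n-3\ge2$ values of $k$. Translation by $w$ then preserves at least twelve cells, and $\mu(w)\ge12q$. ∎

## 3. The Mappings

We need two kinds of mappings. The first are linear, and they move the parity from one block to another.

DEFINITION 4: Let $T:P\to Y$ be linear, with $\xi_k(Ta_k)=0$ for every $k$. The corresponding *shear* of $U$ is $p+y\mapsto p+y+Tp$.

By Definition 3, this shear carries $N(x)$ onto $N(x+\partial T)$, where $\partial T$ gives the pair $(k,i)$ the label

$$\bigl(\xi_k(Tz_{k,i}),\ \ \eta_{k,i}(Tz_{k,i}),\ \ \eta_{k,i}(Tz_{k,i}+Ta_k)\bigr).$$

LEMMA 2: If $x$ and $x'$ have the same parity, then $N(x)\cong N(x')$.

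PROOF: The labelings $\partial T$ form a subspace. It is enough to show that a linear form vanishing on this subspace is either zero or the parity, for then every even labeling is some $\partial T$. Write the form as

$$\sum_{k,i}\bigl(\alpha_{k,i}\,t_{k,i}+\beta_{k,i}\,u_{k,i}+\gamma_{k,i}(u_{k,i}+v_{k,i})\bigr).$$

Identify $p\otimes\theta\in P\otimes Y^*$ with the form $T\mapsto\theta(Tp)$. The vanishing condition says that there are bits $\kappa_k$ with

$$\sum_{k,i}\bigl(\alpha_{k,i}\,z_{k,i}\otimes\xi_k+\beta_{k,i}\,z_{k,i}\otimes\eta_{k,i}+\gamma_{k,i}\,a_k\otimes\eta_{k,i}\bigr)=\sum_k\kappa_k\,a_k\otimes\xi_k.\tag{2}$$

Modulo $A\otimes Y^*$, this reads $\sum z_k\otimes\theta_k=0$, where

$$\theta_k=(\alpha_{k,0}+\alpha_{k,1})\xi_k+(\beta_{k,0}+\beta_{k,1})\eta_k+\beta_{k,1}\omega_k .$$

The only relation among the $z_k$ modulo $A$ is that their sum is zero, so all the $\theta_k$ equal a single form $\theta$. Any two of the $\eta_k$ are independent modulo the span of the $\xi_l$, so $\beta_{k,0}=\beta_{k,1}$ for every $k$. Thus $\theta$ is a combination of the $\xi_l$, and its expression as $\theta_k$ has no term in $\xi_{k+1}$. Since this holds for every $k$, we have $\theta=0$. Consequently every $\beta_{k,i}$ is zero, and $\alpha_{k,0}=\alpha_{k,1}$. Call this common value $\alpha_k$.

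The first terms of (2) now add up to $\sum\alpha_k\,d_k\otimes\xi_k$. Comparing coefficients of $a_k$ gives

$$\alpha_{k-1}\xi_{k-1}+\alpha_{k-2}\xi_{k-2}+(\gamma_{k,0}+\gamma_{k,1})\eta_k+\gamma_{k,1}(\xi_{k-1}+\xi_{k-2})=\kappa_k\xi_k .$$

Hence $\alpha_{k-1}=\alpha_{k-2}=\gamma_{k,1}=\gamma_{k,0}$ for every $k$. All the $\alpha$'s and $\gamma$'s are therefore equal, and the form is zero or the parity. ∎

The mappings of the second kind add a fixed element $e$ to the vectors of two cells and leave all other vectors alone. They change the parity, but the change disappears when $e$ is contracted.

LEMMA 3: For each $e\in U$, there is a parity-reversing involution $x\mapsto x'$ on the set of labelings with $e\in N(x)$, such that $N(x)/e\cong N(x')/e$.

PROOF: We may assume that the set is nonempty. The indices of the cell containing $e$ are determined by $e$ alone. We describe a cell of a block $(k,j)$ by the point over which it lies and by its values of $(\xi_k,\eta_{k,j})$. In each case below, only one label is changed.

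Case A: $e\in C^1_{k,i}$. Let $(t,u,v)$ be the label of $(k,i)$. Then $C^2_{k,i}+e$ lies over $a_k$ with values $(i,u+v)$, and $C^3_{k,i}+e$ lies over $z_{k,i}+a_k$ with values $(t+i,v+1)$. Together with $C^1_{k,i}$, these are the cells for the label $(t,u,v+1)$. Let $x'$ have this label.

Case B: $e\in C^2_{k,i}$. With the same notation, $C^1_{k,i}+e$ lies over $a_k$ with values $(i,u+v)$, and $C^3_{k,i}+e$ lies over $z_{k,i}$ with values $(t,u+1)$. Together with $C^2_{k,i}$, these are the cells for the label $(t,u+1,v)$. Let $x'$ have this label.

Case C: $e\in C^3_{k,i}$. This time we alter the other block $(k,j)$, where $j=i+1$. Let $(t,u,v)$ be its label. Write $e=a_k+y$, so that $\xi_k(y)=j+1$, and put $b=\eta_{k,j}(y)$. Then $C^2_{k,j}+e$ lies over $z_{k,j}$ with values $(t+1,v+b)$, and $C^1_{k,j}+e$ lies over $z_{k,j}+a_k$ with values $(t+1+j,u+b)$. Together with $C^3_{k,j}$, these are the cells for the label $(t+1,v+b,u+b)$. Let $x'$ have this label.

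In every case the change of label is an involution, reverses the parity, and leaves the cell containing $e$ in place. Also, $N(x')$ arises from $N(x)$ by a bijection that fixes $e$ and changes each vector by $0$ or $e$. So the two sets have the same image, with multiplicity, in $U/\langle e\rangle$. ∎

## 4. The Main Results

It remains to show that no isomorphism can change the parity. We do this by reading the parity from $N(x)$ without using the particular coordinates of Definition 2.

LEMMA 4: If $N(x)\cong N(x')$, then $x$ and $x'$ have the same parity.

PROOF: By a *frame* we mean a triple $(\rho,\varepsilon,y_0)$ in which

- $\rho:U\to Y$ is linear and is the identity on $Y$;
- $\varepsilon$ is a linear form on $P$ with $\varepsilon(a_k)=1$ for all $k$;
- $y_0\in Y$ satisfies $\xi_k(y_0)=1$ for all $k$.

Frames exist, since the $a_k$ are independent and so are the $\xi_k$.

Given a frame and a block $(k,i)$, let $p$ be the unique point of $L_{k,i}=\{z_{k,i},z_{k,i}+a_k\}$ with $\varepsilon(p)=0$. Let $\theta$ be the unique nonzero form on $Y$ that vanishes on $Y_{k,i}$ and at $y_0$. Define the *value* of the block to be

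$$\xi_k(\rho e)+\theta(\rho e'),$$

where $e$ is in the cell over $p$ and $e'\in C^3_{k,i}$. Both cells are cosets of $Y_{k,i}$, so the choice of $e$ and $e'$ does not matter.

We claim that, for every frame, the values of the blocks add up to the parity of $x$. Write $\rho(s+y)=y+Ts$ for $s\in P$ and $y\in Y$, and put $c_k=\varepsilon(z_k)$ and $c_k'=\eta_k(y_0)$. Since $\varepsilon(d_k)=0$ and $\omega_k(y_0)=0$, we have $p=z_{k,i}+c_ka_k$ and $\theta=\eta_{k,i}+c'_k\xi_k$. A block with label $(t,u,v)$ therefore has value

$$(t+u+v+1)+(c_k+c_k')\bigl(i+\xi_k(Ta_k)\bigr)+\xi_k(Tz_{k,i})+\eta_{k,i}(Ta_k).$$

Adding over $i=0,1$ gives the sum of the six label bits, plus

$$c_k+c_k'+\xi_k(Td_k)+\omega_k(Ta_k).$$

Now $\sum c_k=0$ because $\sum z_k=0$, and $\sum c'_k=0$ because $\sum\eta_k=0$. Together with (1), this proves the claim.

Next let $g$ be a linear bijection of $U$ carrying $N(x)$ onto $N(x')$. By Lemma 1 (c) we have $gY=Y$. So $g$ induces a linear bijection $\bar g$ of $P\cong U/Y$, and $\bar g$ preserves the number of elements lying over each point. It follows that $\bar ga_k=a_{\sigma k}$ for some permutation $\sigma$. Hence $\bar g$ preserves $A$ and permutes the sets $Q_k$, which lie in distinct cosets of $A$.

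Among these sets only $Q_k$ is invariant under translation by $a_k$, so $\bar gQ_k=Q_{\sigma k}$. The two cosets of $\langle a_k\rangle$ in $Q_k$ are $L_{k,0}$ and $L_{k,1}$. Thus for each $i$ there is an $i'$ with $\bar gL_{k,i}=L_{\sigma k,i'}$. Looking at the cells over these points, we get $gY_{k,i}=Y_{\sigma k,i'}$.

Since $\ker\xi_k=Y_{k,0}+Y_{k,1}$, it follows that $\xi_{\sigma k}(gy)=\xi_k(y)$ for all $y\in Y$. The elements over $a_k$ fall into two classes modulo $\ker\xi_k$, and $C^3_{k,i}$ is the class that is a coset of $Y_{k,i}$. So $g$ carries the cell $C^3_{k,i}$ of $N(x)$ onto the cell $C^3_{\sigma k,i'}$ of $N(x')$.

If $(\rho,\varepsilon,y_0)$ is a frame, these facts show that $(g\rho g^{-1},\ \varepsilon\bar g^{-1},\ gy_0)$ is a frame too. They also show that the value of block $(k,i)$ of $N(x)$ in the first frame equals the value of block $(\sigma k,i')$ of $N(x')$ in the second. By the claim, the two parities agree. ∎

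THEOREM 1: For each $n\ge5$ there are two non-isomorphic 3-connected binary matroids, with $3n\cdot4^{n-1}$ elements and corank $4n-2$, that have the same deletion deck.

PROOF: By Lemma 2, the even labelings all give one matroid $N_0$ up to isomorphism, and the odd labelings all give one matroid $N_1$. By Lemma 4, $N_0\not\cong N_1$.

Fix any matroid $F$, and consider the pairs $(x,e)$ with $e\in N(x)$ and $N(x)/e\cong F$. Lemma 3 matches the pairs in which $x$ is even with those in which $x$ is odd. There are equally many even and odd labelings, so $F$ occurs equally often in the contraction decks of $N_0$ and $N_1$. The duals of $N_0$ and $N_1$ therefore have the same deletion deck. Lemma 1 supplies their size, corank and connectivity. ∎

In the language of coding theory, Theorem 1 gives inequivalent binary linear codes whose punctured codes can be matched up to equivalence.

## 5. Hyperplanes

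We now turn to the counterpart of vertex reconstruction. The plan is the same, but the parity must be lost on restriction to any hyperplane, and this calls for different point sets. The notation of Sections 2 to 4 is no longer in force.

Let $B=\{0,b_1,b_2,b_3\}$ be a 2-dimensional space, and let $\varphi_l$ be the linear form on $B$ with kernel $\{0,b_l\}$. Then $\varphi_1+\varphi_2+\varphi_3=0$. Let $D$ be a space with a basis of six *arcs* $f_{ij}$, for distinct $i,j\in\{1,2,3\}$. We say that $f_{ij}$ *leaves* $i$, and we call the three vectors $f_{ij}+f_{ji}$ *digons*. Put

$$s_0=f_{12}+f_{23}+f_{31},\qquad s_1=f_{21}+f_{32}+f_{13}.$$

For $\{i,j,k\}=\{1,2,3\}$ and $\nu\in\{0,1\}$, put

$$h_{i,\nu}=f_{ij}+f_{ik}+s_\nu,\qquad K_i=\{f_{ij},\,f_{ik},\,h_{i,0},\,h_{i,1}\}.$$

The twelve vectors of $K=K_1\cup K_2\cup K_3$ are listed in Figure 1. They are distinct, each is a sum of an odd number of arcs, and each arc occurs in four of them. For a function $x:K\to GF(2)$, write

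$$\pi_\nu(x)=\sum_{i\ne j}x(f_{ij})+\sum_i x(h_{i,\nu}).$$

LEMMA 5: (a). Each $K_i$ is independent, and $\langle K_1\rangle\cap\langle K_2\rangle\cap\langle K_3\rangle=\langle s_0,s_1\rangle$.

(b). A function $x$ satisfies $\pi_0(x)=\pi_1(x)=0$ if and only if there is a linear map $T:D\to B$ with $x(f)=\varphi_l(Tf)$ for all $l$ and all $f\in K_l$.

PROOF: (a). The span of $K_i$ has the basis $f_{ij},f_{ik},s_0,s_1$. A vector in this span has equal coefficients on the two arcs of $s_0$ that do not leave $i$, and likewise for $s_1$. Both statements follow.

(b). Let $J\subseteq K$, and let $w_l$ be the sum of $J\cap K_l$. The sum over $J$ of the values $\varphi_l(Tf)$ is

$$\varphi_1\bigl(T(w_1+w_3)\bigr)+\varphi_2\bigl(T(w_2+w_3)\bigr).$$

This vanishes for all $T$ exactly when $w_1=w_2=w_3$. By (a), the common value lies in $\langle s_0,s_1\rangle$ and determines $J$. The value $s_\nu$ gives the form $\pi_\nu$. So the linear forms that vanish on all the functions coming from maps $T$ are just the combinations of $\pi_0$ and $\pi_1$. ∎

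Now fix $r\ge9$ and put $m=r-8$. Let $C$ have basis $c_1,\dots,c_m$, put $c_0=c_1+\dots+c_m$, and let $V=D\oplus B\oplus C$.

DEFINITION 5: A *marking* consists of

- a function $x:K\to GF(2)$ with $\pi_0(x)+\pi_1(x)=1$;
- an ordering $(i,j,k)$ of $\{1,2,3\}$;
- vectors $\beta_0,\dots,\beta_m\in B$ with sum $b_j$.

Its *parity* is $\pi_0(x)$ if the ordering is an even permutation, and $\pi_0(x)+1$ otherwise. Its point set $S\subseteq V$ consists of

- the vectors $f+b$ with $f\in K_l$, $b\in B$ and $\varphi_l(b)=x(f)$, for $l=1,2,3$;
- the vectors $f+b$ with $f$ a digon and $b\in B$;
- the vector $b_i$;
- the vectors $c_t+\beta_t$, for $0\le t\le m$.

Thus $S$ spans $V$ and has $24+12+1+(m+1)=r+30$ elements. We again say that $f+b$ lies *over* $f$.

LEMMA 6: Two markings have isomorphic point sets if and only if they have the same parity.

PROOF: A permutation of $\{1,2,3\}$ acts linearly on $D$ and $B$ through the subscripts, and trivially on $C$. It carries markings to markings, and their point sets correspondingly. An odd permutation changes the sign of the ordering, but it also interchanges $\pi_0$ and $\pi_1$, so the parity is preserved. We may therefore assume that both markings have the ordering $(1,2,3)$. Let $x,x'$ be their functions and $S,S'$ their point sets.

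A linear map $T:D\oplus C\to B$ gives a shear $w+b\mapsto w+b+Tw$ of $V$. It adds $\varphi_l(Tf)$ to $x(f)$ for $f\in K_l$, and it adds $Tc_t$ to $\beta_t$. If the parities agree, Lemma 5 (b) lets us choose $T$ on $D$ so that $x$ becomes $x'$. We choose $T$ on $C$ so that $\beta_1,\dots,\beta_m$ match, and then $\beta_0$ matches as well. Thus $S\cong S'$.

Conversely, let a linear bijection $g$ carry $S$ onto $S'$. We examine the *triangles* of these sets, that is, the triples of elements with sum zero.

A triangle containing one of the vectors $c_t+\beta_t$ must contain all $m+1$ of them. Their sum is $b_2$, which is neither zero nor in $S$, so there is no such triangle. The element $b_1$ lies in ten triangles: one for each member of $K_1$ and two for each digon.

In any other triangle the three $D$-components are nonzero and add up to zero, so they are distinct. The members of $K$ have odd weight and the three digons are independent. So these components are one digon and two members of $K$. An element over a member of $K$ lies in at most $3\cdot2$ such triangles. An element over a digon lies in at most $4\cdot2$, since one of the two members of $K$ must contain a prescribed arc of the digon. Allowing one more triangle through $b_1$, we see that each element other than $b_1$ lies in at most nine triangles. Hence $gb_1=b_1$.

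The sum of all elements of $S$, or of $S'$, is $b_1+b_2=b_3$. Hence $gb_3=b_3$, and $g$ is the identity on $B$. The elements that lie in triangles include all those over arcs and digons, so they span $D\oplus B$. Thus $g$ preserves $D\oplus B$ and induces a linear bijection $\bar g$ of $D$. The elements over a digon form a coset of $B$, while those over a member of $K_l$ form a coset of $\{0,b_l\}$. So $\bar g$ preserves the set of digons and each set $K_l$.

By Lemma 5 (a), $\bar g$ preserves $\langle s_0,s_1\rangle$. The only pair in $K_l$ whose sum lies in this subspace is $\{h_{l,0},h_{l,1}\}$. So $\bar g$ preserves that pair, and hence also the pair of arcs leaving $l$. Now $\bar g(f_{ij}+f_{ji})$ is a digon made of an arc leaving $i$ and an arc leaving $j$. This forces $\bar gf_{ij}=f_{ij}$.

Thus $g$ acts on $D\oplus B$ as a shear, and Lemma 5 (b) gives $\pi_0(x)=\pi_0(x')$. ∎

LEMMA 7: For each linear hyperplane $H$ of $V$, there is a parity-reversing involution of the markings that leaves $S\cap H$ unchanged.

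PROOF: Write $H=\ker\lambda$.

Case A: $\lambda$ is nonzero on $B$. Then $\lambda$ agrees on $B$ with some $\varphi_l$. Let $\tau$ be the transposition fixing $l$, and replace the ordering $(i,j,k)$ by $(\tau i,\tau j,\tau k)$. If this moves $b_i$, then both $b_i$ and $b_{\tau i}$ are outside $H$.

If $j=l$, no other change is needed. If $j\ne l$, then $\lambda(b_j)=1$, so some $c_t+\beta_t$ lies outside $H$. Take the least such $t$ and add $b_l$ to $\beta_t$. The sum of the $\beta$'s becomes $b_j+b_l=b_{\tau j}$, as required. No value $\lambda(c_t+\beta_t)$ changes, so the moved vector stays outside $H$, and repeating the operation undoes it.

Case B: $\lambda$ vanishes on $B$ but not on $D$. Fix an arc $f$ with $\lambda(f)=1$, and change $x(f)$. This changes both $\pi_0$ and $\pi_1$. It affects only the coset $f+B$, which is disjoint from $H$.

Case C: $\lambda$ vanishes on $D\oplus B$. Fix $t$ with $\lambda(c_t)=1$. Add $b_i$ to $\beta_t$, and replace the ordering $(i,j,k)$ by $(i,k,j)$. This affects only the coset $c_t+B$, which is disjoint from $H$. ∎

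THEOREM 2: For each $r\ge9$ there are two non-isomorphic simple binary matroids of rank $r$, with $r+30$ elements, that have the same hyperplane deck. There is also such a pair that is 3-connected and has $2^r-r-31$ elements.

PROOF: By Lemma 6, the even and the odd markings give exactly two isomorphism types. By Lemma 7, there are equally many markings of each parity. The hyperplanes of the matroid $S$ are those sets $S\cap H$ that span $H$. Fix a matroid $F$, and consider the pairs consisting of a marking and a linear hyperplane $H$ such that $S\cap H$ spans $H$ and is isomorphic to $F$. Lemma 7 matches the pairs having an even marking with those having an odd one. So $F$ occurs equally often in the two hyperplane decks.

For the second statement, replace each $S$ by its complement in $V-\{0\}$. This set has $2^r-r-31>\frac34\,2^r$ elements, so it spans $V$. Lemmas 6 and 7 concern only linear equivalence and intersections with subspaces, so they hold for the complements, and the same count applies. Finally, two proper subspaces cover at most three quarters of $V$. In any partition of the complement one side therefore spans $V$, and there is no 1- or 2-separation. ∎

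Since a binary matroid is representable over every field of characteristic two, both theorems hold over all such fields. They do not decide the corresponding questions for regular or graphic matroids.

| $i$ | arcs in $K_i$ | $h_{i,0}$ | $h_{i,1}$ |
|---|---|---|---|
| 1 | $f_{12},\ f_{13}$ | $f_{13}+f_{31}+f_{23}$ | $f_{12}+f_{21}+f_{32}$ |
| 2 | $f_{21},\ f_{23}$ | $f_{12}+f_{21}+f_{31}$ | $f_{23}+f_{32}+f_{13}$ |
| 3 | $f_{31},\ f_{32}$ | $f_{23}+f_{32}+f_{12}$ | $f_{13}+f_{31}+f_{21}$ |

Figure 1. The sets $K_1$, $K_2$ and $K_3$.
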